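\documentclass{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\XX}{\mathcal X}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Geometric Tomography from Finitely Many X-Rays\\ With Exact Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
We study Hammer's X-ray problem without convexity. The unknown is a smooth body in $\R^d$, of arbitrary topology, which lies in a given ball of radius $R$ and has reach at least $r$. We prove that a single finite set of directions, chosen from $N=R/r$ alone, distinguishes all such bodies by their X-rays. If $k\ge 3$ derivatives of the boundary are controlled at the scale $r$, then $O(N^{1+1/(k-2)})$ directions suffice, and $\Omega(N/\log N)$ are necessary. For point sources on a surrounding sphere, under a density condition that again depends only on $N$, the body is determined among all measurable subsets of the ball. It is then the only solution of a linear feasibility problem, with a uniform stability estimate, and noisy data yield an isotopic reconstruction.

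\section{Introduction}

An X-ray of a solid records the length of its intersection with each line of a pencil. The pencil consists of the lines with a given direction (a {\em parallel X-ray}) or of the lines through a given source (a {\em point X-ray}). Hammer~\cite{Ham63} asked how many X-rays are needed to reconstruct a convex body exactly. This paper treats the same question for smooth bodies with any number of components, cavities and handles.

\paragraph{\bf Motivations}
A scanner usually fixes its views before it has seen the object, and each view costs time and radiation. One therefore wants a {\em sampling condition}: a rule that selects the views from coarse prior information, with a guarantee for every object compatible with that information. Amini, Boissonnat and Memari~\cite{ABM13} proposed such conditions for planar cross-sections in $\R^3$. Their prior is a lower bound on the reach, and their aim is the isotopy type. We keep this prior and turn from sections to projections.

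\paragraph{\bf Previous work on convex bodies}
Gardner and McMullen~\cite{GM80} proved that four suitable directions distinguish all planar convex bodies. Falconer~\cite{Fal83} and Gardner~\cite{Gar83} studied two point sources on a line that meets the body. Vol\v{c}i\v{c}~\cite{Vol86} showed that in the plane four sources, no three collinear, always suffice. These proofs depend on the fact that a line crosses the boundary at most twice. The book~\cite{Gar06} gives a full account.

\paragraph{\bf Previous work on non-convex shapes}
The general results are negative. No finite set of directions distinguishes all measurable sets~\cite{Lor49}, all smooth densities~\cite{SSW77}, or even all star-shaped polygons~\cite{Gar92}. Positive results concern sets adapted to the views, notably the {\em additive sets} of Fishburn, Lagarias, Reeds and Shepp~\cite{FLRS90} and Kemperman~\cite{Kem90}, which are sublevel sets of sums of back-projections. For piecewise smooth images, compressed sensing gives an error that decays as a power of the number of views~\cite{AFST23}. Uniqueness for measures carried by special curves and by quadrics has been obtained by dynamical arguments~\cite{JK18,GJ16}. We know of no published result in which finitely many fixed views determine all bodies of a given size and reach.

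\paragraph{\bf Methodology}
A line may now cross the boundary many times, so that errors on different sheets can cancel. We look near an extreme point of the set where errors occur. There we find lines that meet this set on at most two sheets, and we derive a contradiction from these lines alone. For parallel X-rays we borrow from~\cite{GM80} the use of centroids of the components of the symmetric difference. Their argument needs a closed polygon, and we replace it by a local algebraic one. For point X-rays we combine the contraction between two sources, due to~\cite{Fal83,Gar83}, with a compactness argument in the spirit of defect measures~\cite{Ger91}.

\paragraph{\bf Contributions}
We give sampling conditions for exact reconstruction in every dimension. The views depend on the class of bodies, and not on the body. For very smooth classes our upper and lower bounds on the number of directions nearly agree. Two limitations should be stated. When only the reach is bounded, our number of directions is exponential in $N\log N$. The density required of point sources comes from compactness and is not explicit.

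\paragraph{\bf X-ray data compared to sectional data}
Finitely many sections never determine a smooth body, since it can be deformed between the cutting planes. Merely to meet every ball of radius $r$ inside a ball of radius $R$, one needs at least $N-1$ hyperplanes, by the plank theorem~\cite{Ban51}. For very smooth classes, only slightly more X-rays give the body itself.

\paragraph{\bf Overview of the results}
Let $\BB_2(r,R)$ be the class of bodies of reach at least $r$ in the ball of radius $R$. Let $\BB_k(r,R)$ be the subclass whose boundary has $k$ derivatives controlled at the scale $r$ (Definition~\ref{def:class}). Put $N=R/r$ and fix $d\ge2$.

\paragraph{Main theorem}
\begin{itemize}
\item[I.] There is a set of $N^{O(N)}$ directions whose X-rays distinguish all bodies of $\BB_2(r,R)$. For $\BB_k(r,R)$ with $k\ge3$, there is such a set of $O(N^{1+1/(k-2)})$ directions. The directions can be taken in any fixed open cone.
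\item[II.] For every $k\ge 2$, any set of directions that distinguishes all bodies of $\BB_k(r,R)$ has $\Omega(N/\log N)$ elements.
\item[III.] If point sources are dense enough on a surrounding sphere, in terms of $N$ only, then each body of $\BB_2(r,R)$ is determined among all densities $0\le u\le1$ on the ball, with a uniform stability estimate.
\item[IV.] In the setting of III, a body isotopic to the original one can be reconstructed from noisy data.
\end{itemize}

\paragraph{\bf Organization of the paper}
Section~\ref{sec:description} describes the data and the sampling conditions. Section~\ref{sec:parallel} proves Parts I and II. Section~\ref{sec:point}, which can be read independently, proves Parts III and IV. Standard facts on the reach are collected in the appendix.

\section{Reconstruction Description}\label{sec:description}

\paragraph{\bf Reconstruction problem}
A {\em body} is a nonempty compact $d$-manifold $\OO\subset\R^d$ with $C^1$ boundary. Its {\em reach} is the distance from $\partial\OO$ to the medial axis of $\partial\OO$. We write $f_\OO$ for the signed distance to $\partial\OO$, negative inside $\OO$. Two X-rays are equal if they agree on almost every line of the pencil.

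\begin{definition}[Regular bodies]\label{def:class}\rm
The class $\BB_2(r,R)$ consists of the bodies of reach at least $r$ contained in $\{|x|\le R\}$. For $k\ge3$, such a body belongs to $\BB_k(r,R)$ if $f_\OO$ is of class $C^k$ on $\{|f_\OO|<r/2\}$ and satisfies there $\|D^jf_\OO\|\le r^{1-j}$ for $3\le j\le k$.
\end{definition}
Every body with $C^k$ boundary belongs to some $\BB_k(r,R)$.

\subsection{Sampling conditions for parallel X-rays}
Fix an aperture $\alpha\in(0,1]$ and an orthonormal basis $e_1,\dots,e_d$. A finite set $\Sigma\subset[-\alpha,\alpha]$ defines the directions
$$U(\Sigma)=\{\,e_d+se_i \ :\ s\in\Sigma,\ 1\le i<d\,\}.$$
They lie in the planes $\Pi_i=\mathrm{span}(e_i,e_d)$. In $\R^3$ this amounts to tilting the object about two axes. Let $A$ be a large constant, depending only on $d$, $k$ and $\alpha$.

\begin{description}
\item[(C1) Density Condition] Every subinterval of $[-\alpha,\alpha]$ of length $\delta$ meets $\Sigma$, where
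$$\delta=(AN)^{-AN}\ \text{ if } k=2,\qquad \delta=A^{-1}N^{-1-1/(k-2)}\ \text{ if } k\ge3 .$$
\item[(C2) Independence Condition] Any five elements of $\Sigma$ are algebraically independent over $\mathbb Q$.
\end{description}
To ensure both, take a grid of step $\delta/2$ and give its points small independent uniform perturbations. With probability one the result satisfies (C1) and (C2), and it gives $O(1/\delta)$ directions.

\subsection{The reconstructed object for point X-rays}\label{sec:rec}
Here we take $R=1$. Let $B$ be the closed unit ball and $S$ the sphere of radius $2$. A finite set $P\subset S$ of sources is {\em $\delta$-dense} if every point of $S$ is within distance $\delta$ of $P$. The X-ray from $p\in S$ of a function $g$ supported in $B$ is $\XX_pg(\omega)=\int_0^\infty g(p+t\omega)\,dt$, for $\omega\in S^{d-1}$. Its adjoint is the {\em back-projection}
$$\XX_p^*h(x)=|x-p|^{1-d}\,h\Bigl(\frac{x-p}{|x-p|}\Bigr).$$
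By duality, $\XX_p\nu$ is defined for every finite signed measure $\nu$ on $B$. We measure errors, on $B$ and on $S^{d-1}$, by
$$\|\nu\|_*=\sup\Bigl\{\int\varphi\,d\nu\ :\ \|\varphi\|_\infty\le1,\ \Lip\,\varphi\le1\Bigr\},\qquad D_P(\nu)=\max_{p\in P}\|\XX_p\nu\|_* .$$
Clearly $D_P(\nu)\le C_d\|\nu\|_*$. The norm $\|\cdot\|_*$ is bounded by the $L^1$ norm, and averaging an X-ray over small pixels causes a small error in this norm.

Suppose that each $\XX_p\one_\OO$, $p\in P$, is measured with error at most $\eta$. Choose any function $u:B\to[0,1]$ whose X-rays fit the measurements within $\eta$. These are linear inequalities on $u$, and $\one_\OO$ satisfies them. Let $K$ be a smooth probability density supported in $B$ and positive in its interior, and let $K_t(x)=t^{-d}K(x/t)$. The {\em reconstructed object} at the scale $t$ is
$$\RR=\{\,u*K_t\ge1/2\,\}.$$

\section{Exact Guarantees for Parallel X-Rays}\label{sec:parallel}

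\subsection{Proof outline}
We scale so that $r=1$ and $R=N$. The letters $c$ and $C$ denote positive constants that depend only on $d$, $k$ and $\alpha$. The constant $A$ is chosen last.

Suppose that (C1) and (C2) hold, and that two different bodies $\OO_1,\OO_2\in\BB_k(1,N)$ have the same X-rays in the directions $U(\Sigma)$. Write $f_j=f_{\OO_j}$ and consider the open sets
$$E_+=\{f_1<0<f_2\},\qquad E_-=\{f_2<0<f_1\},\qquad E=E_+\cup E_-\neq\emptyset .$$
Call a direction {\em balanced} if almost every line with this direction meets $E_+$ and $E_-$ in equal lengths. The directions of $U(\Sigma)$ are balanced. Since $E_\pm$ are open, we have the following property.
\begin{quote}
$(*)$ A line with a balanced direction that meets $\overline E$ is a limit of parallel lines that meet both $E_+$ and $E_-$. In particular it meets $\overline{E_+}$ and $\overline{E_-}$.
\end{quote}
We first reduce to a plane in which $E$ is, near an extreme point, the region between two graphs. The Density Condition gives a window in which both graphs are close to a parabola. In that window the X-rays match the components of $E$ in pairs. The Independence Condition shows that these matchings cannot coexist.

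\subsection{Reduction to two graphs}

\begin{lemma}\label{lem:reduction}
There are constants $w\in(0,1)$ and $C$, and a plane with orthonormal coordinates $(x,y)$, such that the traces of $E_\pm$ and $E$ on this plane, denoted by the same letters, have the following properties.
\begin{itemize}
\item[(i)] The origin is in $\overline E$, and $E$ lies in the disc $x^2+y^2\le-2\rho y$, where $\rho=CN\ge1$.
\item[(ii)] In the square $[-w,w]^2$ we have $E_+=\{\gamma_2(x)<y<\gamma_1(x)\}$ and $E_-=\{\gamma_1(x)<y<\gamma_2(x)\}$. The functions $\gamma_j:[-w,w]\to(-w,w)$ satisfy $\Lip\,\gamma_j'\le C$, and $|\gamma_j^{(k)}|\le C$ if $k\ge3$.
\item[(iii)] Every open subinterval of $[-w,w]$ of length $\Delta=C\delta$ contains five balanced slopes which are the images of five elements of $\Sigma$ under one M\"obius map.
\end{itemize}
\end{lemma}

\begin{proof}
Take a point $o$ within distance $1$ of $-CN(1,\dots,1,0)$. If $C$ is large, then for $|z|\le N$ and every $i$, the line of $\Pi_i$ orthogonal to $z-o$ is spanned by a vector $e_d+se_i$ with $|s|\le\alpha/2$. The convex function $o\mapsto\max_{z\in\overline E}|z-o|$ is differentiable almost everywhere, so we may assume that $\overline E$ has a unique farthest point $z_0$ from $o$. Choose $\rho=CN\ge|z_0-o|$ and put $\eta=2\rho\delta$. By (C1), $\eta$ is as small as we wish when $A$ is large.

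{\em The two boundaries are nearly tangent.} Some direction of $U(\Sigma)$ makes an angle at most $\delta$ with $(z_0-o)^\perp$. The line through $z_0$ with this direction meets $\overline E$ only within distance $\eta$ of $z_0$. By $(*)$, each $\partial\OO_j$ has a point $a_j$ within distance $\eta$ of $z_0$. Let $\nn_j$ be the outer normal at $a_j$ and put $v=(\nn_2-\nn_1)/2$. Then
$$|v+\nn_1|=|v-\nn_2|=\sqrt{1-|v|^2}\le1-|v|^2/2 .$$
If $|v|^2>2\eta$, then $z_0+v$ lies in the inner tangent unit ball at $a_1$ and in the outer one at $a_2$, hence in $E_+$. In the same way $z_0-v\in E_-$. This is impossible, since $z_0$ is a farthest point. So $|\nn_1-\nn_2|\le C\sqrt\eta$. By (F2) of the appendix, within distance $3\eta$ of $z_0$ we have
\begin{equation}\label{eq:close}
|f_j|\le4\eta,\qquad|\nabla f_j-\nn_1|\le C\sqrt\eta\qquad(j=1,2).
\end{equation}

{\em Choice of the plane.} Choose $i$ such that the projection of $\nn_1$ on $\Pi_i$ has length at least $1/\sqrt d$. By Fubini's theorem, the directions $e_d+se_i$, $s\in\Sigma$, are balanced within almost every plane parallel to $\Pi_i$. Take such a plane through a point of $E$ very close to $z_0$. Let $z$ be a point farthest from $o$ in the closure of the trace of $E$. As $z_0$ is unique, we can arrange that $|z-z_0|\le\eta$.

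Take $z$ as origin, and direct the $y$-axis along the projection of $z-o$ on $\Pi_i$. This gives (i). The $x$-axis is spanned by some $e_d+se_i$ with $|s|\le\alpha/2$, and the slope of $e_d+se_i$ is a M\"obius function of $s$. This gives (iii) for small $w$.

{\em The graphs.} By $(*)$, applied in the plane, there are points of $E_+$ and $E_-$ within distance $2\eta$ of $z$, on a line that makes an angle at most $\delta$ with the $x$-axis. From the first point to the second, $f_1$ increases and $f_2$ decreases. The mean value theorem and (\ref{eq:close}) give $|\partial_xf_j(z)|\le C\sqrt\eta$. Hence $\partial_yf_1(z)$ and $\partial_yf_2(z)$ have the same sign and absolute value at least $1/(2\sqrt d)$. Now (ii) follows from (F2) and the implicit function theorem, after numbering the two graphs suitably.
\end{proof}

From now on we work in this plane.

\subsection{Supporting lines}
Put $\phi=w/(20\rho)$. For $|s|\le\phi$, let $\ell_s$ be the line of slope $s$ that supports $\overline E$ from above. We identify a line with the affine function of which it is the graph. The points of $\ell_s\cap\overline E$ are the {\em contact points} of $\ell_s$, and $X(s)$ denotes their least abscissa.

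By (i), contact points satisfy $y\ge sx$, so they lie within distance $2\rho|s|\le w/10$ of the origin. If $s>s'$, every contact abscissa of $\ell_s$ is at most every contact abscissa of $\ell_{s'}$. Thus
\begin{equation}\label{eq:X}
X\text{ is non-increasing and }|X(s)|\le2\rho|s| .
\end{equation}
Let $F$ be the closure of $\{\gamma_1\ne\gamma_2\}$. It contains all contact abscissae. Over $F$ both graphs lie in $\overline E$, hence on or below every $\ell_s$.

\begin{lemma}\label{lem:support}
\begin{itemize}
\item[(a)] If $s$ is balanced, each of the two graphs contains a contact point of $\ell_s$. Moreover, $\gamma_1-\gamma_2$ vanishes somewhere in the closed interval spanned by the contact abscissae.
\item[(b)] If $[s,s+\Delta]\subset[-\phi,\phi]$ and $j\in\{1,2\}$, there is $\xi\in[X(s+\Delta),X(s)]$ with $\gamma_j'(\xi)\in[s,s+\Delta]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By $(*)$, $\ell_s$ contains a point $(x,y)$ of $\overline{E_+}$. There $\gamma_2(x)\le y\le\gamma_1(x)\le\ell_s(x)=y$. So this point is on the graph of $\gamma_1$, and $\gamma_1\ge\gamma_2$ at $x$. The same argument applies to $\overline{E_-}$ with the indices exchanged.

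(b) Take balanced slopes $s_1>s_2>s_3$ in $(s,s+\Delta)$. Let $\xi_1\le\xi_3$ be abscissae of contact points of $\ell_{s_1}$ and $\ell_{s_3}$ on the graph of $\gamma_j$. If $\xi_1<\xi_3$, the segment joining these points has slope in $[s_3,s_1]$, and the mean value theorem applies.

Suppose $\xi_1=\xi_3=\xi$. Then $\ell_{s_2}$ has a single contact point, with abscissa $\xi$, and by (a) it lies on both graphs. We claim that $\gamma_j'(\xi)=s_2$. Otherwise $\gamma_j>\ell_{s_2}$ on one side of $\xi$, so $\gamma_1=\gamma_2$ on that side and $\gamma_1'(\xi)=\gamma_2'(\xi)\ne s_2$. The two functions $\gamma_i(x)-s_2x$ are then strictly monotone near $\xi$, in the same sense. By $(*)$, some line $\ell$ of slope $s_2$ meets both $E_+$ and $E_-$ in this neighborhood. From the point of $E_+$ to the point of $E_-$, the function $\gamma_1-\ell$ decreases and $\gamma_2-\ell$ increases. This is a contradiction.
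\end{proof}

\subsection{Guarantees implied by the Density Condition}

\begin{proposition}[Parabolic window]\label{prop:window}
Let $0<\eps<1$. If $A$ is large enough in terms of $\eps$, there are intervals $I\subset[X(\phi),X(-\phi)]$ and $J\subset[-\phi,\phi]$, and a decreasing affine function $\sigma$ with $\sigma(I)=J$, such that $\Delta\le\eps|J|$ and
$$|\gamma_j'-\sigma|\le\eps|J|\ \text{ on } I\ \ (j=1,2),\qquad|\sigma(X(s))-s|\le\eps|J|\ \text{ on the middle half of } J .$$
\end{proposition}

\begin{proof}
Let $\theta>0$ be small in terms of $\eps$.

\smallskip\noindent{\bf Case 1: $k=2$.}
Put $Q=\lceil2\rho/\theta\rceil$. For $J=[s^-,s^+]$, let $v(J)=(X(s^-)-X(s^+))/|J|\ge0$. Start with $J=[-\phi,\phi]$, for which $v(J)\le2\rho$ by (\ref{eq:X}). Cut $J$ into $Q$ equal parts. If $v\le v(J)-\theta$ on one of them, replace $J$ by that part and repeat. This stops after at most $Q$ steps. By (C1), the final interval has length at least $2\phi Q^{-Q}\ge Q\Delta$. With $v=v(J)$, both $\Delta$ and $v\Delta$ are therefore at most $\theta|J|$.

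Let $L$ be the affine function that agrees with $X$ at $s^-$ and $s^+$. On each of the $Q$ parts, $X$ drops by at least $v-\theta$ times the length of the part. Summing from either end gives $|X-L|\le\theta|J|$ at the division points. By monotonicity, $|X-L|\le2\theta|J|$ on all of $J$.

Put $I=L(J)$. Lemma~\ref{lem:support}(b), applied at the two ends of $J$, shows that $\gamma_1'$ varies by at least $|J|/2$ on $I$. As $\gamma_1'$ is $C$-Lipschitz, $v\ge c$. So $\sigma=L^{-1}$ satisfies $|\sigma(X(s))-s|\le C\theta|J|$ on $J$.

Given $x\in I$, apply Lemma~\ref{lem:support}(b) to a subinterval of $J$ of length $\Delta$ that contains $\sigma(x)$. We obtain $\xi$ with $|\gamma_j'(\xi)-\sigma(x)|\le\Delta$ and $|\xi-x|\le2\theta|J|+v\Delta$. Hence $|\gamma_j'(x)-\sigma(x)|\le C\theta|J|$.

\smallskip\noindent{\bf Case 2: $k\ge3$.}
Let $M$ be large in terms of $\theta$. By (C1) we may assume $2M\Delta\le\phi$. Let $q_j$ be the Taylor polynomial of $\gamma_j'$ at $0$ of degree $k-2$. On $[X(M\Delta),X(-M\Delta)]$, (\ref{eq:X}) and (C1) give
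$$|\gamma_j'-q_j|\le C(\rho M\Delta)^{k-1}\le\Delta .$$
Cut $\R$ into fewer than $2k$ closed intervals on which $q_1$ and $q_2$ are both monotone. Since $X$ is monotone, it maps some closed subinterval of $[-M\Delta,M\Delta]$ of length $M\Delta/k$ into one of them. Shorten this subinterval by $\Delta$ at both ends, call the result $J'$, and put $I'=[X(\max J'),X(\min J')]$.

For $s\in J'$, apply Lemma~\ref{lem:support}(b) to $[s-\Delta,s]$ and to $[s,s+\Delta]$. We find a point on each side of $X(s)$ where $|q_j-s|\le2\Delta$. By monotonicity,
\begin{equation}\label{eq:q}
|q_j(X(s))-s|\le2\Delta\qquad(s\in J').
\end{equation}
So $q_1$ is strictly decreasing on $I'$, and drops there by at least $|J'|-4\Delta$. Every point of $I'$ lies between $X(s)$ and $X(s')$ for some $s,s'\in J'$ with $|s-s'|\le\Delta$. Hence $|q_1-q_2|\le5\Delta$ and $|\gamma_j'-q_1|\le6\Delta$ on $I'$.

Let $m=\max_{I'}|q_1'|$. Let $I\subset I'$ be an interval of length $\theta|I'|$ containing a point where this maximum is attained. Markov's inequality gives $|q_1''|\le2k^2m/|I'|$ on $I'$, so $q_1'$ takes its values in $[-m,-m+2k^2\theta m]$ on $I$. Let $\sigma$ be the affine function that agrees with $q_1$ at the ends of $I$, and let $J=q_1(I)$. Then
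$$|J|\ge m|I|/2\ge\theta(|J'|-4\Delta)/2,\qquad|q_1-\sigma|\le4k^2\theta|J|\ \text{ on } I .$$
For large $M$, the first inequality gives $\Delta\le\theta|J|$. By (\ref{eq:q}), $J$ lies within distance $2\Delta$ of $J'$, hence in $[-\phi,\phi]$. If $s$ is in the middle half of $J$, then $s\in J'$ and $q_1(X(s))\in J$, so $X(s)\in I$. Both required estimates follow, with $C\theta$ in place of $\eps$.
\end{proof}

\subsection{Matching the lobes}\label{sec:lobes}
We fix a small absolute constant $\eps$. The constants implied by $O(\eps)$ are absolute. Make an affine change of coordinates
$$(x,y)\mapsto\bigl(\lambda(x-x_*),\ \lambda'(y-s_*x-y_*)\bigr),\qquad\lambda,\lambda'>0,$$
after which $I=J=[-8,8]$ and $\gamma_1(0)=0$. It preserves balanced directions and acts affinely on slopes. In the new coordinates, $\Delta=O(\eps)$ and
$$\gamma_j'(x)=-x+O(\eps)\ \text{ for }|x|\le8,\qquad X(s)=-s+O(\eps)\ \text{ for }|s|\le4 .$$

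For $|s|\le3.5$, all contact abscissae of $\ell_s$ lie between $X(s+\eps)$ and $X(s-\eps)$. By Lemma~\ref{lem:support}(a), every point of $[-3,3]$ is therefore within $O(\eps)$ both of a zero of $\gamma_1-\gamma_2$ and of a point where $\gamma_1\ne\gamma_2$. In particular $\gamma_j(x)=-x^2/2+O(\eps)$ on $[-8,8]$. The rectangle $[-4,4]\times[-9,1]$ contains a contact point, and its height in the old coordinates is at most $w/2$. So it lies in the old square, and description (ii) is valid in it.

A {\em lobe} is the region between the two graphs over a connected component of $\{\gamma_1\ne\gamma_2\}$. This component is its {\em base}. We have just seen that, in $[-3,3]$, the bases have length $O(\eps)$ and are $O(\eps)$-dense.

\begin{lemma}\label{lem:match}
Let $s=O(\eps)$ be a balanced slope. There is a decreasing homeomorphism $\tau(x)=-x+O(\eps)$, from an interval containing $[-2.3,-0.6]$ onto an interval containing $[0.6,2.3]$, that puts the bases contained in these two intervals in bijection. Corresponding lobes have equal areas, and their centroids lie on a line of slope $s$.
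\end{lemma}

\begin{proof}
Consider the lines $y=sx-t$ for $1/8\le t\le3$. The supporting lines $\ell_{\mp3}$ pass within $O(\eps)$ of $(\pm3,-9/2)$. So our lines miss $\overline E$ for $|x|\ge3$.

On $[-3,3]$, the function $\gamma_j(x)-sx+t$ is negative at both ends and positive on $[-1/4,1/4]$. It is strictly monotone on each of the two remaining intervals. It thus has exactly two zeros
$$p_j^\pm(t)=\pm\sqrt{2t}+O(\eps),$$
which are continuous and strictly monotone in $t$. The line meets $E$ in two open segments, possibly empty. One has end abscissae $p_1^-$ and $p_2^-$, and the other has end abscissae $p_1^+$ and $p_2^+$.

Since $s$ is balanced, $p_1^+-p_1^-=p_2^+-p_2^-$ for almost every $t$, hence for every $t$. So the two segments have the same length. They are empty exactly when $\gamma_1=\gamma_2$ at $p_1^-(t)$, and equally at $p_1^+(t)$. Therefore the map $\tau:p_1^-(t)\mapsto p_1^+(t)$ takes bases to bases. Two corresponding lobes are swept out by the two segments as $t$ runs over one interval. By Cavalieri's principle they have the same area, and $y-sx$ has the same mean on both.
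\end{proof}

\subsection{Guarantees implied by the Independence Condition}

\begin{lemma}\label{lem:algebra}
Let $s_1,\dots,s_5\in\R$ be the images of five algebraically independent numbers under a M\"obius map. Let $n_1,\dots,n_5$ be distinct integers in $[0,n]$. Then there are no points $c_a,c_a'\in\R^2$ such that $c'_{a+n_j}-c_a$ is a positive multiple of $(1,s_j)$ for all $j$ and all integers $0\le a\le20n$.
\end{lemma}

\begin{proof}
The cross-ratio of any four of the $s_j$ is irrational. The cross-ratios of $(s_1,s_2,s_3,s_4)$ and $(s_1,s_2,s_3,s_5)$ are algebraically independent. So no M\"obius map sends all five $s_j$ into a field $\mathbb Q(\zeta)$, with $\zeta\in\mathbb C$.

Suppose that the points exist. Put $v(a)=(c_a,c_a')\in\R^4$, extended arbitrarily to $a\in\mathbb Z$, and let $T$ be the shift, $Tv(a)=v(a+1)$. Then $\mathsf M(T)v=0$ on $[0,20n]$, where $\mathsf M(T)$ is the $5\times4$ matrix with rows
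$$(\,s_j,\ -1,\ -s_jT^{n_j},\ T^{n_j}\,).$$

{\em Step 1. If $\zeta\ne0$ and $\mathsf M(\zeta)$ has rank less than $4$, then at least four of the numbers $\zeta^{n_j}$ are equal.}
A kernel vector gives polynomials $L$ and $\tilde L$ of degree at most one, not both zero, with $\zeta^{n_j}\tilde L(s_j)=L(s_j)$ for all $j$. Neither is zero, since the other would have five roots. If they were linearly independent, the M\"obius map $L/\tilde L$ would send each $s_j$ to $\zeta^{n_j}\in\mathbb Q(\zeta)$. So $L=\kappa\tilde L$, and $\zeta^{n_j}=\kappa$ unless $\tilde L(s_j)=0$.

{\em Step 2. Reduction to exponential polynomials.}
The $4\times4$ minors of $\mathsf M(T)$ and their cofactors have degree at most $2n$. By Cramer's rule, each minor annihilates $v$ on $[0,18n]$. By Step 1 with $\zeta=2$, the minors are not all zero. Their greatest common divisor is a combination of them with polynomial coefficients of degree at most $2n$, so it annihilates $v$ on $[0,16n]$.

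Write this divisor as $T^eG(T)$ with $G(0)\ne0$. Then $G(T)v=0$ on $[2n,16n]$. So $v$ agrees there with a sequence $\tilde v$ that satisfies $G(T)\tilde v=0$ on all of $\mathbb Z$. The sequence $\mathsf M(T)\tilde v$ satisfies the same recurrence and vanishes on $[2n,15n]$, hence everywhere. We can write
$$\tilde v(a)=\sum_{G(\zeta)=0}\zeta^a\bigl(p_\zeta(a),\tilde p_\zeta(a)\bigr),$$
where $p_\zeta$ and $\tilde p_\zeta$ are polynomials with values in $\mathbb C^2$. Terms with different $\zeta$ are linearly independent, so $\mathsf M(T)$ annihilates each term.

{\em Step 3. The polynomials are constant.}
Fix a root $\zeta$ of $G$. Let $\kappa$ be the common value given by Step 1, and put $p=p_\zeta$ and $q=\kappa\tilde p_\zeta$. For four indices $j$ we have, identically in $a$,
\begin{equation}\label{eq:poly}
q(a+n_j)-p(a)\in\mathbb C\,(1,s_j).
\end{equation}
If $p$ and $q$ are not both constant, differentiate until the larger of their degrees is one. The difference of their coefficients of $a$ lies on four different lines through $0$, so both coefficients equal one vector $\mathbf u\ne0$. Then (\ref{eq:poly}) reads $n_j\mathbf u+\mathbf e\in\mathbb C\,(1,s_j)$ for a fixed vector $\mathbf e$.

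If $\mathbf e$ is a multiple of $\mathbf u$, at least three of these vectors are nonzero and parallel, which is impossible. If it is not, the four slopes have the same cross-ratio as the four integers $n_j$, which is impossible too. So $p$ and $q$ are constant, and (\ref{eq:poly}) gives $p=q$.

{\em Step 4. The contradiction.}
For $2n\le a\le15n$, the root $\zeta$ contributes $\zeta^a(\zeta^{n_5}-\kappa)\tilde p_\zeta$ to $c'_{a+n_5}-c_a$. If this is not zero, then $\zeta^{n_5}\ne\kappa$, so $\zeta\ne1$ and $\zeta^{n_1}=\zeta^{n_2}$. Hence the sum of $c'_{a+n_5}-c_a$ over $|n_1-n_2|$ consecutive values of $a$ is zero. But each term has a positive first coordinate.
\end{proof}

\begin{theorem}[Main Theorem-Part I]
For $d\ge2$, $k\ge2$ and $\alpha\in(0,1]$ there is a constant $A$ with the following property. If $\Sigma$ satisfies the Density and Independence Conditions, then any two bodies of $\BB_k(r,R)$ with the same X-rays in the directions $U(\Sigma)$ are equal.
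\end{theorem}

\begin{proof}
Otherwise we are in the situation of Section~\ref{sec:lobes}. Take five balanced slopes $s_j=O(\eps)$ from Lemma~\ref{lem:reduction}(iii), and let $\tau_j$ be the maps of Lemma~\ref{lem:match}. Choose a lobe $\Lambda$ whose base is within $O(\eps)$ of $-3/2$.

Only finitely many lobes have the same area as $\Lambda$. Number those with base in $[-3,0]$ consecutively from right to left, giving $\Lambda$ the number $0$, and call their centroids $c_a$. Number those with base in $[0,3]$ from left to right, and call their centroids $c_a'$.

The map $\tau_j$ is decreasing and matches lobes of equal area. So there is an integer $n_j$ such that it matches the left lobe $a$ with the right lobe $a+n_j$, whenever the former has its base in $[-2,-1]$. For these $a$, the vector $c'_{a+n_j}-c_a$ is a positive multiple of $(1,s_j)$. In particular the $n_j$ are distinct. Shift the numbering on the right so that the least of them, say $n_i$, is $0$. Let $n_l=n$ be the largest.

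The map $\tau_i^{-1}\circ\tau_l$ moves points by $O(\eps)$. It sends the left lobe $a$ to the left lobe $a+n$, as long as the bases stay in $[-2,-1]$. Apply it twenty times to $\Lambda$. Since $\eps$ is small, the left lobes $0,1,\dots,20n$ all exist and have their bases in $[-2,-1]$. This contradicts Lemma~\ref{lem:algebra}.
\end{proof}

\begin{remark}\rm
The Independence Condition cannot be dropped. The two planar bodies with radial functions $1\pm t\sin(m\theta)$ are mirror images in each line $\theta=j\pi/m$. They therefore have equal X-rays in $m$ equally spaced directions, and they tend smoothly to the unit disc as $t\to0$. This is a smooth version of the classical example of two regular polygons.
\end{remark}

\subsection{How many directions are needed?}
The following construction places the alternating sums of Lorentz~\cite{Lor49} on the faces of a stack of plates.

\begin{theorem}[Main Theorem-Part II]
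For $d\ge2$ and $k\ge2$ there is a constant $C$ with the following property. Given $m\ge2$ directions and $R/r\ge Cm\log m$, two different bodies of $\BB_k(r,R)$ have the same X-rays in these directions.
\end{theorem}

\begin{proof}
Let $r=1$, and let $u_1,\dots,u_m$ be pairwise non-parallel unit vectors. For a uniformly random unit vector $v$ we have $\Pr(|u_j\cdot v|\le t)\le Ct$. So with probability at least $3/4$, all the $|u_j\cdot v|$ exceed $c/m$. Also, $\sum_j\min(|u_j\cdot v|^{-1},m/c)$ has expectation at most $Cm\log m$. Hence, with positive probability,
$$\sum_j|u_j\cdot v|^{-1}\le Cm\log m .$$

Let $h$ be a large constant. For $Y\subset\{1,\dots,m\}$, put $a_Y=\sum_{j\in Y}hu_j/(u_j\cdot v)$, so that $a_Y\cdot v=|Y|h$. For $Y\ne Y'$, the difference $a_Y-a_{Y'}$ is a rational function of $v$ with a pole, so it is nonzero almost surely. Fix $v$ such that the displayed bound holds and the $a_Y$ are distinct.

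Let $\OO_1$ be the union of the plates $(2i-1)h\le x\cdot v\le2ih$, for $0\le i\le m$, cut off at distance $Chm\log m$ from the axis $\R v$ and given a fixed smooth rim scaled by $h$. For large $h$ it belongs to $\BB_k(2,C'm\log m)$. The point $a_Y$ lies on a flat upper face if $|Y|$ is even, and on a flat lower face if $|Y|$ is odd.

Let $\psi\ge0$ be a nonzero smooth function on $v^\perp$, supported very near $0$, and let
$$\beta=\{\,y+tv\ :\ y\in v^\perp,\ 0<t<\theta\psi(y)\,\}.$$
The translates $\beta+a_Y$ are disjoint for small $\theta$. Add them to $\OO_1$ for even $|Y|$, and remove them for odd $|Y|$. Up to a null set this gives a smooth body $\OO_2\ne\OO_1$. It tends to $\OO_1$ in $C^\infty$ as $\theta\to0$, so for small $\theta$ it belongs to $\BB_k(1,R)$. In the direction $u_j$, the contributions of $Y$ and $Y\cup\{j\}$ to the X-ray cancel, for each $Y\not\ni j$.
\end{proof}

\section{General Guarantees for Point X-Rays}\label{sec:point}

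\subsection{Proof outline}
We use the notation of Section~\ref{sec:rec}. The constants in the statements below depend only on $d$ and $r$, unless we say otherwise.

If $0\le u\le1$, then $u-\one_\OO$ has the sign of $f_\OO$. As in the theory of additive sets~\cite{FLRS90,Kem90}, this constraint is tested against back-projections. It shows that an error invisible to the sources is close to a measure carried by $\partial\OO$. The main work is to prove that such measures are visible, uniformly over the class.

\begin{proposition}[Visibility]\label{prop:visible}
There are $\delta_0>0$ and $C$ such that $\|\nu\|_*\le C\,D_P(\nu)$ whenever $P$ is $\delta_0$-dense, $\OO\in\BB_2(r,1)$, and $\nu$ is a finite signed measure on $\partial\OO$.
\end{proposition}

\subsection{Approximation by back-projections}

\begin{lemma}\label{lem:approx}
Let $\mathcal K\subset C^1(B)$ be relatively compact and let $\eps>0$. There are $\delta>0$ and $C$, depending on $\mathcal K$ and $\eps$, such that for every $\delta$-dense $P$, every $\psi\in\mathcal K$ and every finite signed measure $\nu$ on $B$,
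$$\Bigl|\int\psi\,d\nu\Bigr|\le\eps\|\nu\|_*+C\,D_P(\nu).$$
\end{lemma}

\begin{proof}
Let $\xi\in\R^d$, let $\chi$ be a smooth probability density on $S^{d-1}$, and let $\pi_\omega$ be the orthogonal projection onto $\omega^\perp$. For $p\in S$, put $h_p(\omega)=-\frac12(p\cdot\omega)\chi(\omega)e^{i\xi\cdot\pi_\omega p}$. For $x\in B$, the map $p\mapsto\omega=(x-p)/|x-p|$ is a diffeomorphism from $S$ to $S^{d-1}$ with Jacobian $-\frac12(p\cdot\omega)|x-p|^{1-d}$. Since $\pi_\omega p=\pi_\omega x$,
$$\int_S\XX_p^*h_p(x)\,dp=\int_{S^{d-1}}\chi(\omega)e^{i\xi\cdot\pi_\omega x}\,d\omega .$$
When $\chi$ concentrates at a direction orthogonal to $\xi$, the right side tends to $e^{i\xi\cdot x}$ in $C^1(B)$. The left side is the limit of its Riemann sums in $C^1(B)$. So the finite sums $\sum_j\XX_{p_j}^*h_j$, with $p_j\in S$ and $h_j$ smooth, are dense in $C^1(B)$.

Finitely many such sums approximate all of $\mathcal K$ to any given accuracy. If $\delta$ is small, they still do so after each $p_j$ is moved to a nearest point of $P$. Integrating against $\nu$ gives the claim.
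\end{proof}

\subsection{Proof of Proposition~\ref{prop:visible}}
Suppose that the proposition is false. Then there are bodies $\OO_n\in\BB_2(r,1)$, sets $P_n$ that are $1/n$-dense, and measures $\nu_n$ on $\Gamma_n=\partial\OO_n$ with
$$\|\nu_n\|_*=1,\qquad D_{P_n}(\nu_n)\to0 .$$
By Lemma~\ref{lem:approx}, $\int\psi\,d\nu_n\to0$ uniformly for $\psi$ in any compact subset of $C^1(B)$.

By (F2) and the Arzel\`a--Ascoli theorem, we may assume that $f_{\OO_n}$ converges locally uniformly to a function $f$, and locally in $C^1$ on $\{|f|<r/2\}$. Then $\Gamma=\{f=0\}\subset B$ is a compact $C^1$ hypersurface with a Lipschitz normal. Every neighborhood of $\Gamma$ contains $\Gamma_n$ for large $n$, and locally the $\Gamma_n$ are graphs that converge to $\Gamma$ in $C^1$. In the rest of this subsection, constants may depend on these limit objects.

\subsubsection*{The defect set}
A {\em test sequence} in an open set $V\subset\R^d$ is a sequence $\varphi=(\varphi_n)$ of Lipschitz functions, supported in one compact subset of $V$, such that
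$$\|\varphi_n\|_\infty\to0\qquad\text{and}\qquad L(\varphi):=\limsup_n\Lip\,\varphi_n<\infty .$$
Let $\mu(V)$ be the supremum of $\limsup_n|\int\varphi_n\,d\nu_n|$ over the test sequences in $V$ with $L(\varphi)\le1$. Then $\mu(V)\le1$. Multiplication by a fixed smooth function with values in $[0,1]$ does not increase $L(\varphi)$. By partitions of unity, $\mu$ is therefore subadditive over open covers.

We claim that $\mu(\R^d)\ge1/2$. Choose $\varphi_n$ with $\|\varphi_n\|_\infty\le1$, $\Lip\,\varphi_n\le1$ and $\int\varphi_n\,d\nu_n\to1$. For fixed $t$, the functions $\varphi_n*K_t$ are bounded in $C^2$, so $\int\varphi_n*K_t\,d\nu_n\to0$. This remains true for $t=t_n$ tending to $0$ slowly enough. The functions $\varphi_n-\varphi_n*K_{t_n}$, cut off outside $B$, form a test sequence with $L\le2$, and their integrals tend to $1$.

The {\em defect set} $Z$ consists of the points all of whose open neighborhoods $V$ have $\mu(V)>0$. It is a compact subset of $\Gamma$. By subadditivity $\mu(\R^d\setminus Z)=0$, so $Z$ is not empty.

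Call a line {\em clean} if it meets $Z$ in at most two points and is transversal to $\Gamma$ at these points. Every line close enough to a clean line is clean.

\begin{lemma}\label{lem:clean}
Some clean line meets $Z$.
\end{lemma}

\begin{proof}
For $o\in S$, let $z(o)$ be a point of $Z$ farthest from $o$. Let $B_o\supset Z$ be the closed ball centered at $o$ with $z(o)$ on its boundary. Suppose first that, for some $o$, the hypersurfaces $\Gamma$ and $\partial B_o$ are not tangent at $z(o)$. Then a line through $z(o)$ that is tangent to $\partial B_o$ and transversal to $\Gamma$ is clean.

Otherwise, every $o\in S$ lies on the normal line of $\Gamma$ at $z(o)$. The two points where the normal line at $z\in\Gamma$ meets $S$ are Lipschitz functions of $z$. By Rademacher's theorem, the normal is differentiable outside a null subset of $\Gamma$. Two Lipschitz images of this null set cannot cover $S$. So for some $o$ the normal is differentiable at $z(o)$.

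Cut by a $2$-plane containing this normal line. In suitable coordinates centered at $z(o)$, the ball $B_o$ becomes the disc $x^2+y^2\le-2\rho y$. Near the origin, $\Gamma$ becomes a graph $y=\gamma(x)$ with $\gamma(0)=0$ and $\gamma'(x)=-\lambda x+o(|x|)$, for some $\lambda\in\R$.

For small $s>0$, the line $y=-sx$ is transversal to $\Gamma$ at the origin, and it meets the disc only over $0\le x\le2\rho s$. A zero of $\gamma(x)+sx$ in $(0,2\rho s]$ satisfies $\lambda x=2s+o(s)$. The derivative at such a zero is therefore $-s+o(s)<0$. So there is at most one such zero, and the crossing there is transversal.
\end{proof}

\subsubsection*{Contraction between two opposite sources}

\begin{lemma}\label{lem:contract}
If $x_1\in Z$ lies on a clean line, then $\mu(B(x_1,t))=o(t^{d-1})$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $\ell$ be the line, and let $y\in\R^{d-1}$ be the coordinate orthogonal to it, with $\ell=\{y=0\}$. Suppose first that $\ell\cap Z$ consists of two points $x_1$ and $x_2$. Let $p$ and $q$ be the points of $\ell\cap S$, in the order $p,x_1,x_2,q$.

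Choose small disjoint cylinders $W_1\ni x_1$ and $W_2\ni x_2$ around $\ell$ in which, for large $n$, $\Gamma_n$ is a graph over $y$. We call these graphs sheet $1$ and sheet $2$. For a test sequence $\psi=(\psi_n)$ on $\R^{d-1}$, supported in a small ball $\{|y|\le t\}$, put
$$[\psi]_i=\limsup_n\Bigl|\int_{W_i}\psi_n(y)\,d\nu_n\Bigr| .$$
A cutoff along $\ell$ shows that $[\psi]_i\le L(\psi)$. Let $m(t)\le1$ be the supremum of $[\psi]_1$ over such sequences with $L(\psi)\le1$. Restricting test sequences to sheet $1$ gives $\mu(B(x_1,t))\le C\,m(t)$.

Choose $p_n\in P_n$ with $p_n\to p$. By transversality, central projection from $p_n$ is a $C^1$ embedding of each sheet in $S^{d-1}$, and these embeddings converge in $C^1$. On the image of sheet $1$, define $h_n$ by requiring $\XX_{p_n}^*h_n=\psi_n(y)$ on that sheet. Extend $h_n$ by zero. The functions $h_n$ tend to $0$ uniformly and have bounded Lipschitz constants. Since $D_{P_n}(\nu_n)\to0$,
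$$\int\XX_{p_n}^*h_n\,d\nu_n\to0 .$$

Near $B$, the integrand is supported within distance $Ct+o(1)$ of $\ell$. Remove smoothly its parts near $x_1$ and $x_2$, and cut it off outside $B$. For small $t$, what remains is a test sequence in $\R^d\setminus Z$, and its integral tends to $0$. So the integrals over the two sheets cancel in the limit, and
$$[\psi]_1=[(w_n\cdot\psi_n\circ\tau_n)]_2 .$$
Here $\tau_n$ is the central projection from sheet $2$ to sheet $1$, written in the coordinate $y$. The weight $w_n$ is the $(d-1)$-th power of the ratio of the distances from $p_n$ to the two corresponding points. Both converge in $C^1$. With $\kappa_p=|x_1-p|/|x_2-p|<1$, their limits satisfy
$$\tau(0)=0,\qquad D\tau(0)=\kappa_p\,\mathrm{Id},\qquad w(0)=\kappa_p^{d-1}.$$

Now return from sheet $2$ to sheet $1$ in the same way, using sources $q_n\to q$. The ratio is again less than one: $\kappa_q=|x_2-q|/|x_1-q|$. Put $\kappa=\kappa_p\kappa_q$. We obtain a test sequence $\tilde\psi_n=\tilde w_n\cdot\psi_n\circ\tilde\tau_n$ with $[\tilde\psi]_1=[\psi]_1$. The limit of $\tilde\tau_n$ fixes $0$ with derivative $\kappa\,\mathrm{Id}$, and the limit of $\tilde w_n$ equals $\kappa^{d-1}$ at $0$.

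Fix $\theta>1$ with $\theta^d\kappa<1$. For small $t$ and large $n$, $\tilde\psi_n$ is supported in $\{|y|\le t'\}$, where $t'=\theta t/\kappa$. Moreover $L(\tilde\psi)\le\theta\kappa^dL(\psi)$. The derivative of $\tilde w_n$ does not contribute here, because $\|\psi_n\|_\infty\to0$. Hence $m(t)\le\theta\kappa^d\,m(t')$, that is,
$$\frac{m(t)}{t^{d-1}}\le\theta^d\kappa\;\frac{m(t')}{(t')^{d-1}} .$$
Iteration gives $m(t)=o(t^{d-1})$.

If $\ell\cap Z=\{x_1\}$, there is no second sheet. The argument with the sources $p_n$ then gives $m(t)=0$ for small $t$.
\end{proof}

We can now finish. By Lemma~\ref{lem:clean}, there is an open ball $V$, centered at a point of $Z$, such that every point of $\overline V\cap Z$ lies on a clean line. Let $\eps>0$. By Lemma~\ref{lem:contract}, the compact set $\overline V\cap Z$ is covered by finitely many small balls $B(x,t_x)$, centered on $Z$, with $\mu(B(x,3t_x))\le\eps\,t_x^{d-1}$.

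Vitali's lemma gives a disjoint subfamily whose triples still cover. Disjoint small balls centered on a compact $C^1$ hypersurface satisfy $\sum t_x^{d-1}\le C$. Since $\mu(\R^d\setminus Z)=0$, subadditivity gives $\mu(V)\le C\eps$. So $\mu(V)=0$, which contradicts the definition of $Z$. Proposition~\ref{prop:visible} is proved.

\subsection{Exact and stable reconstruction}

\begin{theorem}[Main Theorem-Part III]\label{th:III}
For $d\ge2$ and $r>0$ there are $\delta>0$ and $C$ with the following property. If $P\subset S$ is $\delta$-dense, then for every $\OO\in\BB_2(r,1)$ and every measurable $u:B\to[0,1]$,
$$\|u-\one_\OO\|_*\le C\,D_P(u-\one_\OO),\qquad\|u-\one_\OO\|_{L^1}\le C\,D_P(u-\one_\OO)^{1/2}.$$
In particular, if $u$ and $\OO$ have the same X-rays from $P$, then $u=\one_\OO$ almost everywhere.
\end{theorem}

\begin{proof}
Put $g=u-\one_\OO$, $f=f_\OO$ and $W=\int|g|\,|f|$. Let $\nu$ be the image of the measure $g\,dx$ under a Borel map that sends each point to a nearest point of $\partial\OO$. Then $\|g-\nu\|_*\le W$. For $\delta\le\delta_0$, Proposition~\ref{prop:visible} gives
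\begin{equation}\label{eq:master}
\|g\|_*\le W+C\,D_P(\nu)\le C_1\bigl(W+D_P(g)\bigr),
\end{equation}
where $C_1$ does not depend on $\delta$.

Let $\vartheta$ be a smooth odd non-decreasing function, equal to the identity near $0$ and constant on $[r/4,\infty)$. By (F2), the functions $\vartheta\circ f_\OO$, for $\OO\in\BB_2(r,1)$, form a relatively compact subset of $C^1(B)$. Since $0\le u\le1$, we have $gf\ge0$, so $W\le C\int g\cdot(\vartheta\circ f)$. For $\delta$ small enough, Lemma~\ref{lem:approx} therefore gives
$$W\le\frac{1}{2C_1}\|g\|_*+C\,D_P(g).$$
Together with (\ref{eq:master}), this yields $\|g\|_*+W\le C\,D_P(g)$. Finally, by (F3), $\|g\|_{L^1}\le Ct+W/t$ for every $t>0$. Optimizing in $t$ gives the second estimate.
\end{proof}

\subsection{Topological guarantees from noisy data}

\begin{theorem}[Main Theorem-Part IV]
Let $P$ and $\OO$ be as in Theorem~\ref{th:III}. There is $c=c(d,r)>0$ such that, if $0<t\le c$ and the noise satisfies $\eta\le c\,t^{d+1}$, then the reconstructed object $\RR$ is ambient isotopic to $\OO$. The Hausdorff distance between their boundaries is at most $t$.
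\end{theorem}

\begin{proof}
Put $v=\one_\OO*K_t$ and $\tilde v=u*K_t$. Theorem~\ref{th:III} gives $\|u-\one_\OO\|_*\le C\eta$, so
$$|\tilde v-v|+t\,|\nabla\tilde v-\nabla v|\le C\eta\,t^{-d-1},$$
which is as small as we wish. Where $|f_\OO|\ge t$ we have $v=\one_\OO$, so $\RR$ agrees with $\OO$ there.

Let $x$ be a point with $\tilde v(x)=1/2$. Then $1/4\le v(x)\le3/4$. Choose $\theta<1$ such that $K$ has mass more than $3/4$ in the ball of radius $\theta$. It follows that $|f_\OO(x)|\le\theta t$. By (F2), the outer normal $\nn(a)$ at any boundary point $a$ within distance $t$ of $x$ satisfies $\nn(a)\cdot\nabla f_\OO(x)\ge1/2$. Hence
$$\nabla v(x)\cdot\nabla f_\OO(x)=-\int_{\partial\OO}K_t(x-a)\,\nn(a)\cdot\nabla f_\OO(x)\,da\le-c_0/t ,$$
for a constant $c_0>0$ independent of $t$. So $\nabla\tilde v(x)\cdot\nabla f_\OO(x)<0$.

Thus $\tilde v$ takes the value $1/2$ exactly once on each normal segment of half-length $t$, and it does so transversally. The boundary of $\RR$ is a continuous normal graph over $\partial\OO$. Sliding along the normal segments gives the isotopy.
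\end{proof}

\subsection*{Conclusion}
A bound on the reach can replace convexity in Hammer's problem: finitely many views, fixed in advance, determine every body of the class. For parallel X-rays, the exponent of $N$ in the number of views tends to the optimal value $1$ as the smoothness grows. For point X-rays, the body is the only solution of a convex problem, and its isotopy type can be recovered from noisy data.

Three questions remain open. We do not know whether polynomially many directions suffice for $\BB_2(r,R)$. We have no explicit value for the density in Theorem~\ref{th:III}. Finally, it would be useful to prove that theorem in $\R^3$ for sources placed along a curve.

\appendix
\section{Reach Basics}
Let $\OO$ be a body of reach at least $r$, and let $f=f_\OO$. The following facts are standard consequences of~\cite[Theorem 4.8]{Fed59}.
\begin{description}
\item[(F1)] Let $a\in\partial\OO$ have outer unit normal $\nn$. The open ball of radius $r$ centered at $a-r\nn$ lies in the interior of $\OO$. The one centered at $a+r\nn$ is disjoint from $\OO$.
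\item[(F2)] The open normal segments of half-length $r$ are disjoint and fill $\{|f|<r\}$. On this set $f$ is of class $C^1$, and $\nabla f(x)$ is the outer normal at the boundary point nearest to $x$. The normal is $(1/r)$-Lipschitz on $\partial\OO$, and $\nabla f$ is $(2/r)$-Lipschitz on $\{|f|\le r/2\}$.
\item[(F3)] If $\OO$ lies in the unit ball $B$, then $\partial\OO$ is covered by a bounded number of uniformly Lipschitz graphs. Hence $\{|f|\le t\}\cap B$ has volume at most $Ct$. All these bounds depend only on $d$ and $r$.
\end{description}

\end{document}
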